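# Supersymmetric field theories and singular cohomology via the Legendre operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schommer-Pries and Stapleton proved that 0|1-dimensional supersymmetric field theories over a simplicial set are Sullivan's polynomial forms, and that their concordance classes are singular cohomology. We give a short proof that does not assume Sullivan's de Rham theorem. The key step is to invert one triangular differential operator, which on an interval is Legendre's operator.

## 1. Introduction

We reprove the main theorem of [SS], stated as Theorem 1 below. It is the simplicial counterpart of a theorem of Hohnhold, Kreck, Stolz and Teichner for manifolds [HKST].

**Known proofs.** The proof in [SS] passes through a Picard category, tiny objects, coactions, a classification of twists, and a limit over skeleta. For the topological content it quotes Sullivan's polynomial de Rham theorem. I know three kinds of proof of that theorem.

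1. Prove a Poincaré lemma and an extension lemma for forms on the boundary of a simplex. Then use induction over skeleta or acyclic models [Su, BG, FHT].
2. Use a sequence of Kan fibrations to show that closed forms make up Eilenberg–Mac Lane spaces, and then use the representability of cohomology [C].
3. Use Dupont's contraction, an explicit version of the Čech–de Rham argument. It is a sum, over faces of all dimensions, of Whitney forms times iterated Poincaré integrals [D]. Streamlined accounts are in [G, §3] and [Lu].

**What is new.** The theorem is known, and the contribution is the proof. We replace the arguments above by a single first-order operator,
$$h=\sum_{i<j}x_ix_j\,\iota_{e_j-e_i}\,\partial_{e_j-e_i}.$$
It has two properties, each checked in a few lines. It commutes with all simplicial maps. On closed $p$-forms, $dh$ is triangular with diagonal entries $-k(k+p)$, where $k$ is the degree of the coefficients. Consequently a closed form $\omega$ whose integrals vanish has the primitive
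$$h\,(dh)^{-1}\omega .$$
This is computed on each simplex separately and glues automatically. No extension lemma, skeletal induction, fibration or double complex is needed. I know of no earlier proof by this method.

The field-theoretic half reduces to Yoneda's lemma and one Taylor expansion, applied to all simplicial sets at once. Beyond these, we use only the calculus of forms on one simplex and the homotopy invariance of simplicial cohomology. The whole proof is §§3–5. An independent appendix treats the divided-power variant of [SS, §10].

**Borrowed ideas.** Viewing forms as functions of superpoints is standard [HKST; Se, §5]. The map $W$ in §4 is Whitney's [W]. Inverting a Laplacian to find primitives is the idea of Hodge theory. The coefficients of $h$ are those of the Wright–Fisher diffusion operator on functions (see [EM]).

## 2. Definitions and statement

Let $R$ be a commutative $\mathbb Q$-algebra and $X$ any simplicial set.

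**Forms.** The polynomial forms on the simplex with vertices $e_0,\dots,e_m$ are
$$\Omega_m=R[x_0,\dots,x_m,dx_0,\dots,dx_m]\big/\big(\textstyle\sum x_i-1,\ \sum dx_i\big),$$
with the $dx_i$ odd. A monotone map $f:[l]\to[m]$ gives the affine map $e_i\mapsto e_{f(i)}$, for which
$$f^*x_j=\sum_{f(i)=j}x_i. \tag{1}$$
A form on $X$ is a family $\omega_\sigma\in\Omega_m$, for $m\ge0$ and $\sigma\in X_m$, with $\omega_{f^*\sigma}=f^*\omega_\sigma$. No bound on degrees is imposed, so $\Omega(X)=\prod_p\Omega^p(X)$. We write $\omega^p$ for the $p$-form component of $\omega$, and $\Omega_{\rm cl}$ for closed forms.

**Spaces.** A *test algebra* is a free supercommutative $R$-algebra $A$ on finitely many even and odd generators. A *superalgebraic cartesian set* is a covariant functor $Y$ from test algebras to sets. Put
$$\mathbb A^m(A)=\{a\in A_{\rm ev}^{m+1}:\textstyle\sum a_i=1\},\qquad i_!X=\operatorname*{colim}_{\Delta^m\to X}\mathbb A^m .$$
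The colimit is computed separately for each $A$. A theory over $X$ will mean a theory over $i_!X$.

**Field theories.** We unpack the definitions of [SS, §§6–8]. An $A$-family of superpoints in $Y$ is an element $\phi\in Y(A[\theta])$, where $\theta$ is odd. The substitutions
$$g:\theta\mapsto\lambda\theta+\eta\qquad(\lambda\in A_{\rm ev}^\times,\ \eta\in A_{\rm odd})$$
act on these families. The *topological* geometry allows every $g$. The *Euclidean* geometry allows those with $\lambda=\pm1$. The *fully rigid* geometry allows only the identity.

A bordism is a finite disjoint union of superpoints. An isometry is a permutation followed by an allowed substitution on each component. The degree $n$ twist gives each superpoint the trivial line, on which $g$ acts by $\lambda^n$. A degree $n$ field theory is a monoidal natural transformation from the trivial twist to this one.

Monoidality says that the value on a union is the product of the values on its components. As in [SS], values of both parities are allowed, and permutations only reorder this product by the sign rule. Naturality under isometries is then a condition on single components. So a degree $n$ theory over $Y$ is exactly a family of maps $Z:Y(A[\theta])\to A$, natural in $A$, with
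$$Z(g\phi)=\lambda^nZ(\phi)\quad\text{for all allowed }g. \tag{2}$$
We write $\mathrm{TFT}^n$, $\mathrm{EFT}^n$ and $\mathrm{QFT}_{\rm fr}$ for the sets of theories in the three geometries.

**Concordance.** Two theories over $X$ are concordant if they are the restrictions of one theory to the two ends of a cylinder. There are three versions in [SS, §9].

- A *simplicial* concordance is a theory over $i_!(X\times\Delta^1)$.
- An *algebraic* concordance is a theory over $i_!X\times\mathbb A^1$. We write $s$ for the coordinate on $\mathbb A^1$.
- A *cochain* concordance is an algebraic one whose associated form (§3) lies in $\Omega(X)\otimes_R R[s,ds]$.

Square brackets denote concordance classes.

**Theorem 1 ([SS]).** *The following hold naturally in $X$.*

(a) *There are bijections*
$$\mathrm{TFT}^n(X)\cong\Omega^n_{\rm cl}(X),\qquad \mathrm{EFT}^n(X)\cong\prod_{p\equiv n\ (2)}\Omega^p_{\rm cl}(X),\qquad \mathrm{QFT}_{\rm fr}(X)\cong\Omega(X).$$

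(b) *For each of the three notions of concordance,*
$$\mathrm{TFT}^n[X]\cong H^n(X;R),\qquad \mathrm{EFT}^n[X]\cong PHR^n(X):=\prod_{p\equiv n\ (2)}H^p(X;R).$$

(c) *The product of fully rigid theories and the action of the symmetries of the superpoint on them recover the commutative differential graded algebra structure of $\Omega(X)$.*

## 3. Field theories are forms

*Proof of (a) and (c).* An element of $\mathbb A^m(A[\theta])$ has the form $a+\theta b$, with the $a_i$ even, the $b_i$ odd, $\sum a_i=1$ and $\sum b_i=0$. This is the same as a homomorphism
$$\Omega_m\to A,\qquad x_i\mapsto a_i,\quad dx_i\mapsto b_i.$$
Write $\omega(a,b)$ for the image of $\omega$.

The algebra $\Omega_m$ is itself a test algebra. By Yoneda's lemma, every natural map $\mathbb A^m(A[\theta])\to A$ is evaluation of a unique element of $\Omega_m$. Simplicial maps act on $a$ and on $b$ by the same linear formula (1), so they act on these elements by pullback of forms. A map out of a colimit is a compatible family of maps. Hence natural maps $Z:(i_!X)(A[\theta])\to A$ correspond to forms $\omega\in\Omega(X)$ by
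$$Z(\sigma,a+\theta b)=\omega_\sigma(a,b).$$
This bijection respects products, and it settles the fully rigid case.

The substitution $g$ sends $a+\theta b$ to $(a+\eta b)+\theta\lambda b$. Since $\eta^2=0$, Taylor's formula gives
$$\omega_\sigma(a+\eta b,\lambda b)=\sum_p\lambda^p\big(\omega^p_\sigma+\eta\,d\omega^p_\sigma\big)(a,b). \tag{3}$$
So closed $n$-forms satisfy (2) for all $g$, and closed forms of the parity of $n$ satisfy (2) when $\lambda^2=1$.

Conversely, assume (2), and take $A=\Omega_m[\eta]$ and $(a,b)=(x,dx)$.

- The translation $\theta\mapsto\theta+\eta$ gives $d\omega=0$.
- The reflection $\theta\mapsto-\theta$ gives $\omega^p=0$ for $p\not\equiv n\pmod 2$.
- In the topological case, $\theta\mapsto2\theta$ gives $(2^p-2^n)\omega^p=0$, so $\omega^p=0$ for $p\ne n$.

This proves (a). Formula (3) also proves (c). The differential is the coefficient of $\eta$ in the action of translations, and $\Omega^p(X)$ is the part on which dilations act by $\lambda^p$. ∎

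The same argument applies to $i_!X\times\mathbb A^1=\operatorname{colim}(\mathbb A^m\times\mathbb A^1)$, with $\Omega_m[s,ds]$ in place of $\Omega_m$.

## 4. The de Rham theorem

Let $(C^*(X),\delta)$ be the complex of normalized $R$-valued cochains. Define
$$I:\Omega^p(X)\to C^p(X),\qquad (I\omega)(\sigma)=\int_{\Delta^p}\omega_\sigma .$$
Integrals of monomials are rational, so this makes sense over $R$. The cochain $I\omega$ is normalized because $\Omega^p_{p-1}=0$. Stokes' formula says that $Id=\delta I$.

### The operator

For a constant tangent vector $v$ of a simplex, let $\partial_v$ differentiate the coefficients of a form in the direction $v$, and let $\iota_v$ be contraction with $v$. On $\Omega_m$ put
$$Q_{ij}=\iota_{e_j-e_i}\,\partial_{e_j-e_i},\qquad h=\tfrac12\sum_{i,j=0}^m x_ix_j\,Q_{ij}.$$
For example, on the interval $dh(u\,dx)=\big(x(1-x)u'\big)'dx$. This is Legendre's operator, which is invertible on polynomials of mean zero. We now prove the analogous fact in every dimension.

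**Lemma 2.** *The operator $h$ commutes with every $f^*$. It therefore acts on $\Omega(X)$, and $Ih=0$.*

*Proof.* The affine map $f$ sends the vector $e_j-e_i$ to $e_{f(j)}-e_{f(i)}$. The chain rule gives $Q_{ij}f^*=f^*Q_{f(i)f(j)}$. By (1),
$$2hf^*\omega=\sum_{i,j}x_ix_j\,f^*Q_{f(i)f(j)}\omega=\sum_{i',j'}f^*\big(x_{i'}x_{j'}Q_{i'j'}\omega\big)=2f^*h\omega .$$
A $p$-form $\omega$ vanishes on every $(p-1)$-simplex. Hence so does $h\omega$, and $Ih\omega=0$. ∎

Now use the coordinates $x_1,\dots,x_m$, with origin $e_0$. The *polynomial degree* of a form is the largest degree of its coefficients in these coordinates.

**Lemma 3.** *If $\omega\in\Omega_m^p$ is closed and has polynomial degree at most $k$, then $dh\omega+k(k+p)\omega$ has polynomial degree less than $k$.*

*Proof.* Let $\partial_i$ and $\iota_i$ be the operators for the vector $e_i-e_0$, so that $Q_{ij}=(\iota_j-\iota_i)(\partial_j-\partial_i)$. Expanding and using $\sum_{i=0}^m x_i=1$ gives
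$$h=h_0-\iota_EN,\qquad h_0=\sum_{i\ge1}x_i\iota_i\partial_i,\quad \iota_E=\sum_{i\ge1}x_i\iota_i,\quad N=\sum_{i\ge1}x_i\partial_i .$$
The homogeneous parts of a closed form are closed. So we may assume that the coefficients of $\omega$ are homogeneous of degree $k$. Then $N\omega=k\omega$, and Cartan's formula for the Euler vector field $E$ gives $d\iota_E\omega=(k+p)\omega$. Thus
$$dh\omega+k(k+p)\omega=dh_0\omega .$$
Finally, $h_0$ does not raise polynomial degree, and $d$ lowers it. ∎

**Proposition 4.** *A closed form $\omega\in\Omega^p(X)$ with $I\omega=0$ is exact.*

*Proof.* Let $K_m$ be the module of closed $p$-forms on $\Delta^m$ that are killed by $I$. Pullback by $f:[l]\to[m]$ sends $K_m$ to $K_l$. The operator $L=dh$ preserves $K_m$, since $Idh=\delta Ih=0$.

Let $F_k\subset K_m$ consist of the forms of polynomial degree at most $k$. Then $F_0=0$. Indeed, in a constant form the coefficient of $dx_{i_1}\cdots dx_{i_p}$ is $p!$ times the integral over the face $(0,i_1,\dots,i_p)$.

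For $k\ge1$, Lemma 3 shows that $L$ acts on $F_k/F_{k-1}$ as the unit $-k(k+p)$. So $L$ is bijective on every $F_k$, and hence on $K_m$.

Since $L$ commutes with every $f^*$, so does $L^{-1}$. Therefore
$$\alpha_\sigma=hL^{-1}\omega_\sigma$$
defines a form on $X$, and $d\alpha=LL^{-1}\omega=\omega$. ∎

### Whitney's forms

**Lemma 5 (Whitney).** *There is a cochain map $W:C^*(X)\to\Omega^*(X)$ with $IW=1$.*

*Proof.* Let $c\in C^p(X)$ and $\sigma\in X_m$. Let $c_\sigma$ be the alternating function on $[m]^{p+1}$ whose value at $i_0<\dots<i_p$ is the value of $c$ on that face of $\sigma$. Put
$$(Wc)_\sigma=\sum_{i_0,\dots,i_p}c_\sigma(i_0,\dots,i_p)\,x_{i_0}\,dx_{i_1}\cdots dx_{i_p}.$$
Because $c$ is normalized, $c_{f^*\sigma}(i_0,\dots,i_p)=c_\sigma(fi_0,\dots,fi_p)$. By (1), $Wc$ is a form on $X$.

In $W\delta c$, substitute
$$(\delta c)_\sigma(i_0,\dots,i_{p+1})=\sum_r(-1)^rc_\sigma(i_0,\dots,\widehat{i_r},\dots,i_{p+1}).$$
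The term $r=0$ gives $dWc$, because $\sum x_i=1$. The other terms vanish, because $\sum dx_i=0$. So $W\delta=dW$.

If $m=p$, each permutation $(i_0,\dots,i_p)$ contributes $c(\sigma)\,x_{i_0}\,dx_1\cdots dx_p$. The sum is $p!\,c(\sigma)\,dx_1\cdots dx_p$, whose integral is $c(\sigma)$. ∎

**Corollary 6 (Sullivan).** *Integration induces an isomorphism $\Omega^p_{\rm cl}(X)/d\Omega^{p-1}(X)\cong H^p(X;R)$.*

*Proof.* A cocycle $c$ is the integral of the closed form $Wc$. If $\omega$ is closed and $I\omega=\delta b$, then $I(\omega-dWb)=0$. So $\omega$ is exact by Proposition 4. ∎

## 5. Concordance

*Proof of (b).* Let $\omega_0,\omega_1$ be the closed forms of two topological, or two Euclidean, theories of degree $n$. By (a) and Corollary 6, it suffices to show that they are concordant exactly when $\omega_1^p-\omega_0^p$ is exact for every $p$.

Suppose that $\omega_1^p-\omega_0^p=d\alpha^{p-1}$ for each allowed degree $p$. The sum $\alpha=\sum\alpha^{p-1}$ is finite on each simplex. The form
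$$\omega_0+d(s\alpha)\in\Omega(X)\otimes_R R[s,ds]$$
is closed, has the required degree or parity, and restricts to $\omega_0$ and $\omega_1$ at $s=0$ and $s=1$. By §3 it is a cochain concordance, and in particular an algebraic one. Any algebraic concordance pulls back to a simplicial one along $i_!(X\times\Delta^1)\to i_!X\times\mathbb A^1$.

Conversely, by (a) a simplicial concordance is a closed form $\tilde\omega$ on $X\times\Delta^1$. The two ends $X\to X\times\Delta^1$ induce the same map on simplicial cohomology. Applying this to $[I\tilde\omega^p]$ gives $[I\omega_0^p]=[I\omega_1^p]$. By Corollary 6, $\omega_1^p-\omega_0^p$ is exact. ∎

This completes the proof of Theorem 1.

## Appendix. The divided-power variant

In [SS, §10] a variant over any commutative ring $S$ is deduced from theorems of Cartan and Miller [C, M]. Our method proves it directly, with a different operator $h$.

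Let $\Gamma=\Gamma_S(t)$ be the free divided-power algebra, with basis $t^{[k]}$. Let $\Gamma^{\ge n}$ be the $S$-module summand spanned by the $t^{[k]}$ with $k\ge n$. Test algebras are now free divided-power superalgebras over $\Gamma$, and $\Omega_m$ is replaced by
$$D_m=\Gamma_S(x_0,\dots,x_m)[dx_0,\dots,dx_m]\big/\big(\textstyle\sum dx_i\big),\qquad t=\sum x_i .$$
For a multi-index $a$, integration is $\int_{\Delta^p}x^{[a]}dx_1\cdots dx_p=t^{[|a|+p]}$. Over $\mathbb Z$ this is the usual integral on the simplex $\sum x_i=t$. So the formulas of Stokes and Fubini hold over $S$ by base change.

Two conventions are needed for the statement to be true.

- We read (2) as a formal identity in an indeterminate $\lambda$, as the coaction computations of [SS] do. Actual units are not enough: over $\mathbb F_2$, every even unit of a test algebra has square 1.
- Concordance means simplicial concordance. The ends $s=0$ and $s=t$ of an algebraic concordance agree modulo $\Gamma^{\ge1}$, so $dx_1$ on $\Delta^1$ is not algebraically concordant to zero.

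**Theorem 7.** *We have $\mathrm{TFT}^n(X)\cong D^n_{\rm cl}(X)$. Integration induces natural isomorphisms $\mathrm{TFT}^n[X]\cong H^n(X;\Gamma^{\ge n})$, compatible with products in $H^*(X;\Gamma)$.*

*Proof.* The first claim follows as in §3, using $(x+\eta\,dx)^{[k]}=x^{[k]}+\eta\,x^{[k-1]}dx$ and comparing powers of $\lambda$ in (3).

**Step 1: the operator.** A complement to the constant forms in $D_m$ has as a basis the monomials
$$x^{[a]}dx_J,\qquad a\ne0,\qquad v:=\min\{i:a_i>0\}\notin J.$$
(This basis is known from finite element theory [Li].) Put $h=0$ on constant forms. For a basis monomial, let $j$ be the largest index that occurs in it, and put
$$h\big(x_j^{[r]}dx_j\,\nu\big)=x_j^{[r+1]}\nu,\qquad h\big(x_j^{[r]}\nu\big)=0,$$
where $\nu$ involves only smaller indices.

This operator commutes with face maps, because $h\mu$ is either zero or involves the same indices as $\mu$. A degeneracy replaces one variable by a sum $y+z$ of adjacent variables, and it sends basis monomials to sums of basis monomials. Commutation with $h$ is immediate unless that variable is $x_j$ and $dx_j$ occurs. In that case
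$$h\big((y+z)^{[r]}(dy+dz)\nu\big)=\Big(y^{[r+1]}+\sum_{i=0}^r y^{[r-i]}z^{[i+1]}\Big)\nu=(y+z)^{[r+1]}\nu,$$
as required. As in §4, it follows that $Ih=0$. So $T=1-dh$ preserves the module $K_m$ of closed $p$-forms on $\Delta^m$ killed by $I$.

**Step 2: $T$ is locally nilpotent on $K_m$.** The argument follows the pattern of discrete Morse theory [F]. Give $x^{[a]}dx_J$ the *level* $(m-v,a_v)$. Order levels lexicographically, with constant forms lowest. This is a well-ordering. The operator $h$ preserves levels. Modulo lower levels, $d$ acts as $d'=\sum_{j>v}dx_j\,\partial/\partial x_j$.

Let $0\ne\omega\in K_m$. As in §4, $\omega$ is not constant. Let $\omega'$ be its part of highest level, say $(m-v,k)$. Then $d'\omega'=0$.

No monomial $x_v^{[k]}dx_J$ with $J\subset\{0,\dots,v-1\}$ occurs in $\omega'$. Indeed, its coefficient is, up to sign, the coefficient of $t^{[k+p]}$ in the integral of $\omega$ over the face $J\cup\{v\}$.

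Every other monomial of this level has largest index $j>v$. On such a monomial, the two formulas defining $h$ give $d'h+hd'=1$. Hence $d'h\omega'=\omega'$, and $T\omega$ has lower level than $\omega$. So $T^r\omega=0$ for large $r$.

Now let $\omega\in D^p(X)$ be closed with $I\omega=0$. The sum $\alpha=\sum_{r\ge0}hT^r\omega$ is finite on each simplex, and
$$d\alpha=\omega,\qquad I\alpha=0. \tag{4}$$

**Step 3: lifting cochains.** Let $b\in C^p(X;S)$ and $k\ge1$. Put
$$\rho_i=(x_i+\dots+x_m)^{[k]}-(x_{i+1}+\dots+x_m)^{[k]}.$$
By telescoping, the $\rho_i$ satisfy the same rule (1) as the $x_i$. So
$$\beta_\sigma=(-1)^p\sum_{i_0<\dots<i_p}b_\sigma(i_0,\dots,i_p)\,\rho_{i_p}\,dx_{i_0}\cdots dx_{i_{p-1}}$$
is a form on $X$. On a $p$-simplex it equals $b(\sigma)x_p^{[k]}dx_1\cdots dx_p$, so $I\beta=b\,t^{[p+k]}$.

If $b$ is a cocycle, we can also lift $b\,t^{[p]}$. On each simplex take the constant form $\sum_{i_1<\dots<i_p}b_\sigma(0,i_1,\dots,i_p)\,dx_{i_1}\cdots dx_{i_p}$. It has the required integrals on the faces through $e_0$, and hence on all faces by the cocycle condition. Constant forms are determined by their integrals, so these forms are compatible.

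Sums of these lifts over $k$ are finite on each simplex. Hence the image of $I$ contains all $p$-cochains with values in $\Gamma^{\ge p+1}$ and all $p$-cocycles with values in $\Gamma^{\ge p}$.

**Step 4: cohomology.** Let $c$ be an $n$-cocycle with values in $\Gamma^{\ge n}$, and write $c=I\beta$. By (4), $d\beta=d\alpha$ with $I\alpha=0$. Then $\beta-\alpha$ is closed and has integral $c$.

If $\omega$ is closed and $I\omega=\delta b$ with $b\in C^{n-1}(X;\Gamma^{\ge n})$, write $b=I\beta$. Then $\omega-d\beta$ is exact by (4). Thus $H^n(D(X))\cong H^n(X;\Gamma^{\ge n})$.

**Step 5: concordance.** Concordant forms are cohomologous, as in §5. Conversely, let $\omega_1-\omega_0=d\alpha$. A simplex of $X\times\Delta^1$ is a pair $(\sigma,e)$ with $e:[m]\to[1]$. Define $\tilde\alpha$ on it by substituting $e(i)x_i$ for $x_i$ in the coefficients of $\alpha_\sigma$, leaving the $dx_i$ unchanged. By (1), this is a form on $X\times\Delta^1$. It equals $\alpha$ at the end 1. At the end 0 it has constant coefficients, and so is closed. Hence $\omega_0+d\tilde\alpha$ is a concordance from $\omega_0$ to $\omega_1$.

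**Step 6: products.** Let $\omega,\omega'$ be closed. By Fubini, the cocycle $I(\mathrm{pr}_1^*\omega\cdot\mathrm{pr}_2^*\omega')$ on $X\times X$ takes the value $I\omega(\sigma)\,I\omega'(\tau)$ on the shuffle product of $\sigma$ and $\tau$. The shuffle map is a chain homotopy equivalence (Eilenberg–Zilber), so this cocycle represents $[I\omega]\times[I\omega']$. Restricting to the diagonal gives $[I(\omega\omega')]=[I\omega]\smile[I\omega']$. ∎
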